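\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\ee}{\mathbf e}

\title[]{On the type of an almost Gorenstein monomial curve in $\mathbb A^7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Cohen-Macaulay type of an almost Gorenstein monomial curve in $\mathbb A^7$ is bounded if the curve lies on a fixed toric fourfold, and also if it has at most two independent relations that are small compared with its Frobenius number. Both results come from a study of arithmetic progressions of RF-matrices. We then describe the case that remains open.
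\end{abstract}

\maketitle

\section*{Introduction}

A monomial curve is almost Gorenstein, in the sense of Barucci and Fr\"oberg, exactly when its numerical semigroup is almost symmetric (cf. \cite{BF}). The type of an arbitrary monomial curve is unbounded already in $\mathbb A^4$ (cf. \cite{FGH}). In contrast, Moscariello proved that an almost Gorenstein monomial curve in $\mathbb A^4$ has type at most $3$, and asked whether a bound exists in every embedding dimension (cf. \cite{M1}, and also \cite{HW,MSa,MSt}). He later obtained the bound $473$ in $\mathbb A^5$ (cf. \cite{M2}). For Bresinsky's parallel question, on the number of equations of a Gorenstein monomial curve, Goel has found counterexamples in every embedding dimension $e\ge 8$ (as reported in \cite{C}).

This work deals with embedding dimension at most $7$. The argument in $\mathbb A^5$ rests on the fact that only a few pseudo-Frobenius numbers can have RF-matrices with the same pattern of zeroes. An example in \cite{M2} shows the obstacle in higher dimension: RF-matrices can vary in arithmetic progression. We show that this is the only obstacle, in every embedding dimension (Proposition \ref{exist}), and we develop a method to rule out long progressions.

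A \emph{relation} of $S=\langle n_1,\ldots,n_e\rangle$ is a vector $\lambda\in\mathbb Z^e$ with $\sum\lambda_in_i=0$. Its \emph{length} is $\sum|\lambda_i|$, and its \emph{weight} is $\sum|\lambda_i|n_i$. We write $F(S)$ for the Frobenius number and $t(S)$ for the type.

\begin{theorem}\label{main}
For every $\ell\ge1$ there is a constant $C(\ell)$ with the following property. Let $S$ be an almost symmetric numerical semigroup with at most seven generators, and assume that one of the following holds:
\begin{enumerate}[(a)]
\item $S$ has three linearly independent relations of length at most $\ell$;
\item $S$ does not have three linearly independent relations of weight at most $F(S)/\ell$.
\end{enumerate}
Then $t(S)\le C(\ell)$.
\end{theorem}

Part (a) covers all almost Gorenstein monomial curves on a given toric fourfold in $\mathbb A^7$. Together, the two parts cover families with generators of comparable size in which some relations are fixed and the others grow linearly (Corollary \ref{family}). Part (a) is deduced from the next result, which assumes nothing on the relations; the terminology is that of Definition \ref{prog}.

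\begin{theorem}\label{height}
In an almost symmetric numerical semigroup with at most seven generators, the radius of a progression of RF-matrices is bounded by a function of its height.
\end{theorem}

These results do not settle Moscariello's question in $\mathbb A^7$, because the third shortest relation could be long and still have weight much smaller than $F(S)$. Moreover, the proofs are by compactness and give no explicit constants.

Section 1 contains the proofs of both theorems. In Section 2 we apply them to families and explain what is missing for a complete answer.

\section{Main result}

Let $S=\langle n_1,\ldots,n_e\rangle\ne\mathbb N$ be a numerical semigroup, and let $F=F(S)$. The set $PF(S)$ consists of the integers $f\notin S$ with $f+n_i\in S$ for all $i$, and $t(S)=|PF(S)|$. We always assume that $S$ is \emph{almost symmetric}: if neither $z$ nor $F-z$ is in $S$, then both are in $PF(S)$. Thus $PF'(S)=PF(S)\setminus\{F\}$ is stable under $f\mapsto F-f$, and
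\begin{equation}\label{dual}
z\notin S\ \Longrightarrow\ F-z+x\in S\quad\text{for every }x\in S\setminus\{0\}.
\end{equation}

For $u\in\mathbb Z^e$ put $\deg u=\sum u_in_i$. We write $u=u^+-u^-$ with $u^\pm\in\mathbb N^e$ of disjoint supports, and $|u|=u^++u^-$. Vectors are compared coordinatewise, and $\ee_i$ is the $i$-th unit vector. A \emph{factorization} of $z$ is a vector $u\in\mathbb N^e$ of degree $z$. An RF-matrix for $f\in PF(S)$ (cf. \cite{M1}) has rows $A_i-\ee_i$, where $A_i$ is a factorization of $f+n_i$. It will be convenient to call the vectors $A_i$ themselves its rows.

\begin{definition}\label{prog}
A \textbf{progression} of radius $N$ consists of:
\begin{itemize}
\item integers $f$ and $d\ne0$ such that $f+kd\in PF'(S)$ for $|k|\le N$;
\item factorizations $A_i$ of $f+n_i$ and $B_i$ of $F-f+n_i$, called the \textbf{rows} of index $i$;
\item for each row $R$, a vector $v\in\mathbb Z^e$ with $\deg v=d$ and $N|v|\le R$, called its \textbf{step}.
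\end{itemize}
Its \textbf{height} is the largest absolute value of an entry of a step.
\end{definition}

Adding multiples of the steps to the rows gives RF-matrices for all the numbers $f+kd$ and $F-f-kd$. Since $f\in PF(S)$ and $f+kd\notin S$, we have
\begin{equation}\label{anti}
kd\notin S\qquad\text{for }0<|k|\le N.
\end{equation}
In particular, every step has entries of both signs.

\begin{proposition}\label{exist}
If $t(S)-1>(2N)^{2e^2}$, then $S$ has a progression of radius $N$.
\end{proposition}

\begin{proof}
Choose the $2e$ rows for each element of $PF'(S)$. Two distinct elements $f_1,f_2$ have their rows congruent modulo $2N$. Put $f=(f_1+f_2)/2$ and $d=(f_2-f_1)/2N$, and define rows and steps by the same formulas. For $x=f+kd$ with $|k|\le N$ we obtain $x+n_i\in S$ and $F-x+n_i\in S$ for all $i$. These conditions imply $x\in PF'(S)$ whenever $x\ne0,F$: if $x-n_i$ were in $S$, then so would be $F=(x-n_i)+(F-x+n_i)$. Here $0<x<F$, because $x$ lies between $f_1$ and $f_2$.
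\end{proof}

The next lemma is Moscariello's count of zeroes (cf. \cite{M1}, Proposition 4), applied to a principal submatrix.

\begin{lemma}\label{count}
Let $\alpha_i$ and $\beta_i$ be subsets of the supports of factorizations of $f+n_i$ and $F-f+n_i$ respectively, where $f\in PF'(S)$. Then $i\notin\alpha_i\cup\beta_i$, and $j\in\alpha_i$ implies $i\notin\beta_j$. Hence, for every set of indices $T$,
$$\sum_{i\in T}\bigl(|\alpha_i\cap T|+|\beta_i\cap T|\bigr)\le |T|(|T|-1).$$
If equality holds, then $j\in\alpha_i\iff i\notin\beta_j$ for distinct $i,j\in T$. Moreover, no set of at most two indices meets all the $\alpha_i$ and $\beta_i$.
\end{lemma}

\begin{proof}
The first claim holds because $f,F-f\notin S$. If $j\in\alpha_i$ and $i\in\beta_j$, then $F=(f+n_i-n_j)+(F-f+n_j-n_i)\in S$. The rest follows by counting.
\end{proof}

We will prove the theorems by contradiction, passing to a nonprincipal ultraproduct of counterexamples (cf. \cite{G} for this language). From now on integers are therefore hyperintegers, which may be finite or infinite. We write $a\ll b$ if $n|a|\le b$ for every finite $n$, and $a=O(b)$ if $|a|\le nb$ for some finite $n$; for vectors both notations are coordinatewise. We often use overspill: an internal property of all finite $n$ also holds for all sufficiently small infinite $n$.

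We may assume that $e=7$. Indeed, minimality of the generators is never used, so we can adjoin $F+1,F+2,\ldots$ as generators. This creates no relation of weight at most $F$, and a progression extends to the new generators by adding fixed vectors to old rows. Note that $n_i=O(F)$ for all $i$. Our goal is the following statement.

\begin{proposition}\label{core}
There is no progression of infinite radius satisfying either of these conditions:
\begin{enumerate}
\item[(H1)] its height is finite;
\item[(H2)] the relations of $S$ of weight $\ll F$ span a space of dimension at most $2$.
\end{enumerate}
\end{proposition}

Until this is proved, we fix a progression of infinite radius $N$ satisfying (H1) or (H2). We say that a row $R$ \emph{carries} $v$ if $v\ll R$.

Suppose that $R$ carries a step $v$, and that $v'$ is a step with $(v')^-\ll R$. For a small infinite $n$, the vector $R+n(v'-v)\ge R/2$ is a factorization of the same element, and it carries $v'$ too. If $(v')^+\ll R$, the same holds for $R-n(v'-v)$. After finitely many such changes the rows are \emph{saturated}: each row carries every step whose positive or negative part it carries. Our first task is to determine the shape of the steps.

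\begin{lemma}\label{three}
There are steps $v_1,v_2,v_3$, with pairwise disjoint supports $\Phi_1,\Phi_2,\Phi_3$, such that every row carries one of them. They can be numbered so that the rows with index in $\Phi_{i-1}$ carry $v_i$, for $i$ modulo $3$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be a minimal set of steps such that every row carries a member of $\mathcal M$. Let $\alpha_i$ and $\beta_i$ be the supports of members carried by $A_i$ and $B_i$. Call a member a \emph{pair} or a \emph{triple} if its support has two or three elements. Call $s$ an \emph{apex} of $v$ if $v^+$ or $v^-$ has support $\{s\}$. Both indices of a pair are apexes, and a triple has an apex. By saturation and minimality,
\begin{equation}\label{apex}
v'_s\ll|v_s|\quad\text{whenever $s$ is an apex of $v\in\mathcal M$ and $v'\in\mathcal M\setminus\{v\}$,}
\end{equation}
since otherwise every row carrying $v'$ would carry $v$. If there is no pair, then equality holds in Lemma \ref{count} for the set of all seven indices. In that case all the $\alpha_i,\beta_i$ have three elements, and each index lies in exactly three of the $\alpha_i$.

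\emph{Assume} (H1). By \eqref{apex}, an apex of one member is outside the support of all the others. If there is no pair, it follows that each set among $\alpha_1,\ldots,\alpha_7$ occurs exactly three times, which is absurd. So there is a pair. Let $V$ be the set of indices in no pair; the members that are not pairs are supported in $V$. If there are three pairs, there is no other member. If there are two, then $|V|=3$, so there is at most one other member, and there is one by Lemma \ref{count}.

Suppose there is exactly one pair, so that $|V|=5$. Let $x$ be one of its indices, and put $\alpha=\alpha_x$ and $\beta=\beta_x$; these are subsets of $V$ with at least three elements. For $i\in\beta$ we have $x\notin\alpha_i$. Hence $\alpha_i\subseteq V$, and $\alpha_i$ omits $i$ and at most one other element of $V$. The same holds for $\beta_j$ when $j\in\alpha$. For each $(i,j)\in\beta\times\alpha$ with $i\ne j$ we have $j\notin\alpha_i$ or $i\notin\beta_j$, and so
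$$|\alpha||\beta|-|\alpha\cap\beta|\le|\alpha|+|\beta|.$$
This forces $\alpha=\beta$ and $|\alpha|=3$, with equality. Thus for $i\in\alpha$ we have $\alpha_i=(V\setminus\alpha)\cup\{j\}$ for some $j\in\alpha\setminus\{i\}$. Then $\alpha_i\subseteq\alpha_x\cup\alpha_j$, while $\alpha_i$ differs from both. So this triple has no apex, a contradiction.

\emph{Assume} (H2). The difference of two steps is a relation of weight $\ll F$, so $\mathcal M$ lies in an affine plane. Suppose that three members $v_1,v_2,v_3$ have apexes $s_1,s_2,s_3$. By \eqref{apex}, the matrix with entries $(v_i)_{s_j}/(v_j)_{s_j}$ is infinitely close to the identity. Hence the $v_i$ span the plane. A fourth member would be $\sum\theta_iv_i$ with $\sum\theta_i=1$, while \eqref{apex} would make every $\theta_i$ infinitesimal. So $\mathcal M=\{v_1,v_2,v_3\}$, and the supports are disjoint by the last claim of Lemma \ref{count}.

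Suppose instead that at most two members have an apex. If there is no pair, the $\alpha_i,\beta_i$ take at most two values, against Lemma \ref{count}. So there is a pair, and the supports of all pairs and triples lie in a set $T$ of five indices, say $T=\{1,\ldots,5\}$. Every member has at least two indices in $T$. Hence equality holds in Lemma \ref{count}, and $|\alpha_i\cap T|=|\beta_i\cap T|=2$ for $i\in T$.

We may assume that the five sets $\alpha_i\cap T$ with $i\in T$ are distinct. Indeed, if $\alpha_3\cap T=\alpha_4\cap T=\{1,2\}$, then $\beta_1,\beta_2,\beta_5$ meet $T$ in $\{2,5\},\{1,5\},\{3,4\}$, while $4\in\beta_3$ and $3\in\beta_4$. So the sets $\beta_i\cap T$ are distinct, and we exchange $f$ and $F-f$. Now for $i\in\beta_7\cap T$ the set $\alpha_i$ omits $7$. It has therefore at most three elements, so it lies in $T$ and is a pair. As there are at most two pairs, $\beta_7\cap T$ has exactly two elements $i,j$. For the same reason $\beta_7=\{i,j\}$. Then $\alpha_i,\alpha_j,\beta_7$ are three distinct pairs, a contradiction.

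In both cases we have found $v_1,v_2,v_3$. Number them so that some row $A_s$ with $s\in\Phi_1$ carries $v_2$. By Lemma \ref{count}, the rows $B_r$ with $r\in\Phi_2$ carry neither $v_1$ nor $v_2$, so they carry $v_3$. In the same way the rows $A_s$ with $s\in\Phi_3$ carry $v_1$. Four more repetitions give the last claim.
\end{proof}

A row with index in $\Phi_{i-1}$ will be called an \emph{$i$-row}. Put
$$X_i=v_i^-,\qquad Y_i=v_i^+,\qquad x_i=\deg X_i,\qquad y_i=\deg Y_i=x_i+d,$$
and $\Omega=\sum_i(X_i+Y_i)$. The sizes of the $\Phi_i$ are $2,2,2$ or $2,2,3$, in some order. Replacing $d$ by $-d$ if necessary, we assume that each $Y_i$ is supported on one index. In the first case, the index outside all the $\Phi_i$ is called \emph{free}. In the second case one $X_i$ is supported on two indices, and these two are called \emph{free}.

For $u\in\mathbb N^7$, let $\xi_i(u)$ and $\eta_i(u)$ be the largest integers with $\xi_iX_i\le u$ and $\eta_iY_i\le u$. Put $c_i=\xi_i+\eta_i$, $\xi=\sum\xi_i$ and $\eta=\sum\eta_i$. Then
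\begin{equation}\label{dec}
u=\sum_{i=1}^3(\xi_iX_i+\eta_iY_i)+\kappa\ee_\omega+r,\qquad\omega\text{ free},\quad\kappa\ge0,\quad0\le r\le\Omega.
\end{equation}
The sum in \eqref{dec} has degree $\sum c_ix_i+\eta d$. So we may redistribute the $\xi_i$ and $\eta_i$ at will, without changing the degree, as long as $c_1,c_2,c_3$ and $\eta$ are kept fixed. We call this an \emph{exchange}.

Write $z\sim z'$ if $z-z'=\deg r$ for some $r=O(\Omega)$. Fix an infinite $K\ll N$ such that $Kv_i\ll R$ whenever a row $R$ carries $v_i$.

\begin{lemma}\label{robust}
Let $u\in\mathbb N^7$.
\begin{enumerate}[(a)]
\item If $\deg u\sim F$ and $\xi(u),\eta(u)$ are infinite, then some $c_i(u)$ is finite.
\item If $\deg u\sim\deg R+kd$ for an $i$-row $R$ and $k=O(K)$, then at most one of $c_1(u),c_2(u),c_3(u)$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise an exchange gives $\deg u-C\deg\Omega\in S$ for every finite $C$, and hence $F\in S$.

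(b) Suppose that $c_j(u)$ is infinite for both $j\ne h$. Let $R^*$ be an $h$-row of the matrix not containing $R$. Then $u+R^*-kv_h$ contradicts (a).
\end{proof}

Call a row $R$ \emph{pure} if no factorization of $\deg R$ involves a free index. The main step of the proof concerns a pure $i$-row $R$ and a $j$-row $R'$ of the other matrix, with $j\ne i$. One of them has its index $s$ in the third support, and the other has its index in $\Phi_i\cup\Phi_j$. The cyclic order plays no further role in this step, so we write $i=1$, $j=2$ and $s\in\Phi_3$.

Put $p=\xi_1(R)-1$, $q=\eta_1(R)-1$, $p'=\xi_2(R')-1$ and $q'=\eta_2(R')-1$. All four are $\gg K$. Adding the two rows, we get
\begin{equation}\label{face}
F+n_s=px_1+qy_1+p'x_2+q'y_2+\rho
\end{equation}
for some $\rho\in S$. Let $\kappa_0\ee_{\omega_0}$ be the free part of $R'$ in \eqref{dec}. Then $\rho-\kappa_0n_{\omega_0}\in S$, and Lemma \ref{robust}(b) gives
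$$\rho\sim\kappa_0n_{\omega_0},\qquad\deg R\sim px_1+qy_1,\qquad\deg R'\sim p'x_2+q'y_2+\rho.$$

The next proposition says that \eqref{face} leaves room for a multiple of a free generator which, added to either half of $R$, produces infinitely many copies of $X_2$ or $Y_2$.

\begin{proposition}\label{key}
There are a free index $\omega\ne s$ and an integer $\kappa>0$ such that the numbers
$$z_P=\kappa n_\omega+P+3K(x_1+y_1),\qquad P\in\{px_1,\,qy_1\},$$
have the following properties.
\begin{enumerate}[(i)]
\item For both values of $P$, there is $u\in\mathbb N^7$ with $\deg u\sim z_P$ and $c_2(u)$ infinite.
\item For at least one value of $P$, there is $u'\in\mathbb N^7$ with $\deg u'\sim F-z_P$ and $\xi_1(u'),\eta_1(u'),c_2(u')$ infinite.
\end{enumerate}
\end{proposition}

The proof needs three lemmas. The \emph{mirror} of a statement is obtained by interchanging $X_i,x_i,p,p',d$ with $Y_i,y_i,q,q',-d$. We say that $R,R'$ are \emph{resonant} if there is an identity
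\begin{equation}\label{res}
ax_1+bx_2+Dd=\kappa n_\omega+\deg r,
\end{equation}
or a mirror identity, in which $\omega$ is free, $a,b,D,\kappa$ are integers, $r\in\mathbb Z^7$, and
$$(a,b,D)\ne(0,0,0),\qquad a\ll p,\qquad b\ll p',\qquad D\ll K,\qquad r\ll\Omega.$$

\begin{lemma}\label{resonant}
Proposition \ref{key} holds if $R,R'$ are resonant.
\end{lemma}

\begin{proof}
We treat \eqref{res}; the mirror case is the same. The relation $aX_1+bX_2+Dv_1-\kappa\ee_\omega-r$ has weight $\ll F$. Under (H2) it therefore equals $\sum\theta_iv_i$ with $\sum\theta_i=0$. Each $X_i$ and each $Y_i$ has an index other than $\omega$ in its support, and we compare coordinates there. From $Y_2,Y_3$ we see that $\theta_2,\theta_3$, and hence $\theta_1$, are infinitesimal. Then $Y_1,X_1,X_2$ give $D=a=b=0$, a contradiction.

So (H1) holds, and $r=0$. We may assume $\kappa\ge0$. Choose an infinite $n$ with $na\ll p$, $nb\ll p'$ and $nD\ll K$. If $b\le0$, then
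$$R+n(\kappa\ee_\omega-aX_1-bX_2-Dv_1)$$
is a factorization of $\deg R$. Purity gives $\kappa=0$, and Lemma \ref{robust}(b) gives $b=0$. Then $ax_1+Dd=0$, against \eqref{anti}. Hence $b>0$. If $a<0$, then $R'+n(\kappa\ee_\omega-aX_1-bX_2-Dv_2)$ contradicts Lemma \ref{robust}(b). Hence $a\ge0$, and $\kappa>0$ by \eqref{anti}.

We claim that $\omega$ and $n\kappa$ have the required properties. Property (i) holds because $n\kappa n_\omega+3K(x_1+y_1)$ has the factorization $naX_1+nbX_2+nDv_1+3K(X_1+Y_1)$. Next, by \eqref{face},
$$F+n_s-n\kappa n_\omega=(p-na)x_1+qy_1+(p'-nb+nD)x_2+(q'-nD)y_2+\rho.$$
This lies in $S$, so $\omega\ne s$. Subtracting $qy_1+3K(x_1+y_1)$ and using $x_1+y_2=y_1+x_2$ exactly $4K$ times, we obtain (ii) for $P=qy_1$.
\end{proof}

In the next two lemmas we assume that $R,R'$ are not resonant. For $\sigma\in\{0,\rho\}$ put
$$z(a,b,D)=\sigma+ax_1+bx_2-Dd,\qquad|a|\le2p,\quad|b|\le2p',\quad|D|\le K.$$
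Call $(a,b,D)$ \emph{$C$-special} if $z(a,b,D)$ or $F-z(a,b,D)$ has the form $\kappa n_\omega+\deg r$, with $\omega$ free and $|r|\le C\Omega$.

For finite $C$ there are only finitely many $C$-special triples. Otherwise, divide the ranges of $a,b,D$ and of each coordinate of $r$ into $n$ equal parts, for a small infinite $n$. Two distinct triples then have the same alternative, the same $\omega$, and data in the same parts. Their difference is an identity \eqref{res}.

For $|k|\le K$ we split \eqref{face} as $F+n_s=H_k+H'_k$, where
$$H_k=\sigma+(p+k)x_1+(p'-k)x_2,\qquad H'_k=\rho-\sigma+(q-k)y_1+(q'+k)y_2.$$

\begin{lemma}\label{top}
At least one of the following holds:
\begin{enumerate}[(a)]
\item $\sigma+(p+2K)x_1\sim\deg u$ for some $u\in\mathbb N^7$ with $c_2(u)$ infinite;
\item for every sufficiently large finite $D$, we have $H_k-x_i-Dy_i\notin S$ for $i=1,2$ and all $|k|\le K$.
\end{enumerate}
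If $\sigma\sim0$, then (a) is impossible. The mirror statements also hold.
\end{lemma}

\begin{proof}
If $\sigma\sim0$ and (a) holds, then $u+(q-2K)Y_1$ contradicts Lemma \ref{robust}(b).

Assume that (a) fails, and let $D\ge1$ be finite and such that some $H_k-x_i-Dy_i$ is in $S$. We will find a $1$-special triple with third coordinate at least $D$. This is impossible for large $D$, so (b) will follow. Put
$$Q=\{(a,b)\mid 2\le a\le p+2K,\ \ 2\le b\le p'+2K,\ \ a+b\le p+p'-D-1\}$$
and $\Gamma=\{(a,b)\in Q\mid z(a,b,D)\in S\}$. By the choice of $D$, the set $\Gamma$ has a point with $a\le p+K$ and $b\le p'+K$.

\emph{Step 1. If $(a,b)\in\Gamma$, every factorization of $z(a,b,D)$ has $c_3=0$.} By \eqref{face} and an exchange, $F+n_s-z(a,b,D)$ has a factorization with $\xi,\eta\ge1$. If the claim failed, further exchanges would show that $F+n_s-x_3$ and $F+n_s-y_3$ are in $S$. Since $s\in\Phi_3$, this gives $F\in S$.

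\emph{Step 2. If $(a,b)\in Q\setminus\Gamma$ and $z(a-1,b,D+2)\in S$, then $(a,b,D)$ is $C$-special, where $C=D+3$.} By \eqref{dual}, $F-z(a-1,b,D)$ has a factorization $g$. If $\eta(g)\ge D$, then
$$F=(\deg g-Dd)+z(a-1,b,0)\in S.$$
If $\xi(g)\ge2$, then
$$F=(\deg g+2d)+z(a-1,b,D+2)\in S.$$
So $\eta(g)<D$ and $\xi(g)<2$, and the claim follows from \eqref{dec}. The same conclusion holds if instead $z(a,b-1,D+2)\in S$.

\emph{Step 3. The set $\Gamma$ has finitely many minimal elements.} At most two of them have $a=2$ or $b=2$. Let $(a,b)$ be another one, and let $m$ be a factorization of $z(a,b,D)$. By minimality, $\xi_1(m)=\xi_2(m)=0$. If $\eta_1(m)\ge2$, then $z(a-2,b,D+2)\in S$, and $(a-1,b,D)$ is $C$-special by Step 2. Likewise, if $\eta_2(m)\ge2$, then $(a,b-1,D)$ is $C$-special. In the remaining case $(a,b,D)$ is $C$-special, by Step 1 and \eqref{dec}.

\emph{Step 4.} Let $\nu$ be the number of $C$-special triples. By Step 3, there is $K'$ with $K\le K'\le2K-\nu$ such that no minimal element of $\Gamma$ has $a-p$ or $b-p'$ in the interval $(K',K'+\nu]$. Among the points of $\Gamma$ with $a\le p+K'+\nu$ and $b\le p'+K'+\nu$, choose $(a,b)$ with $a+b$ least. It is a minimal element, so $a\le p+K'$ and $b\le p'+K'$. Let $m$ be a factorization of $z(a,b,D)$.

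Suppose that $a$ and $c_1(m)$ are both infinite. Then $\xi_1(m)=0$, so $\eta_1(m)$ is infinite. For $0\le j\le\nu$ the point $(a-j-1,b+j)$ lies in $Q\setminus\Gamma$, while $m-(j+2)Y_1+jY_2$ is a factorization of $z(a-j-2,b+j,D+2)$. Step 2 now yields $\nu+1$ triples that are $C$-special, a contradiction. In the same way, $b$ and $c_2(m)$ are not both infinite.

If $c_2(m)$ is infinite, then $b$ is finite and (a) holds, contrary to our assumption. If $c_1(m)$ is infinite, then $a$ is finite. Add to $m$ a factorization of $\rho-\sigma$ and the vector $(p'+2K-b)X_2+(q'-2K)Y_2$. The sum has degree $\sim\deg R'-2Kd$, and contradicts Lemma \ref{robust}(b). So $c_1(m)$ and $c_2(m)$ are finite. By Step 1 and \eqref{dec}, the triple
$$\bigl(a-c_1(m),\ b-c_2(m),\ D+\eta(m)\bigr)$$
is $1$-special, as we wanted.
\end{proof}

We now show that alternative (b) cannot hold for both parts of $F+n_s$.

\begin{lemma}\label{contact}
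There is no finite $D\ge1$ such that $H_k-x_i-Dy_i\notin S$ and $H'_k-y_i-Dx_i\notin S$ for $i=1,2$ and all $|k|\le K$.
\end{lemma}

\begin{proof}
Suppose there is such a $D$. Purity is not used in this proof, so the subscripts $1$ and $2$ play the same role, and we may assume $|\Phi_2|=2$. By \eqref{dual}, the numbers
$$G_k=F-H_k+2x_1+Dy_1,\qquad G'_k=F-H'_k+2y_1+Dx_1$$
are in $S$. Let $g$ and $g'$ denote arbitrary factorizations of them. We have $F=(G_k-Dd)+(H_k-(D+2)x_1)$, and the second summand is in $S$. This and its mirror give
\begin{equation}\label{few}
\eta(g)<D,\qquad\xi(g')<D.
\end{equation}
If $\xi(g)\le C$ with $C$ finite, then $(p+k,p'-k,0)$ is $(C+2D+3)$-special. So this happens for finitely many $k$ only, and the same is true of $\eta(g')\le C$. By overspill, there is an infinite interval $I$ such that $\xi(g)$ and $\eta(g')$ are infinite for all $k\in I$ and all choices of $g,g'$. Next,
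\begin{align*}
F&=G_k+G'_k+n_s-(D+2)(x_1+y_1)\\
&=G_k+G'_{k-2D-4}+n_s-(D+2)(x_2+y_2).
\end{align*}
Remove $2D+4$ points from each end of $I$. Since $F\notin S$, these identities and an exchange show that
\begin{equation}\label{fin}
c_1(g+g'),\ c_2(g),\ c_2(g')\quad\text{are finite for all }k\in I.
\end{equation}

Choose $g,g'$ for each $k\in I$. For a small infinite $n$, two of the tuples $(k,g,g')$ are congruent modulo $2n$. Taking their midpoint, as in Proposition \ref{exist}, we obtain $k\in I$, factorizations $g,g'$, an integer $\delta$ with $0<\delta\le K$, and integer vectors
$$u\ll g,\qquad u'\ll g',\qquad\deg u=\deg u'=\delta(x_2-x_1).$$

Assume (H2). The relation $u-\delta(X_2-X_1)$ has weight $\ll F$, so it equals $\sum\theta_iv_i$. By \eqref{fin}, each of $X_1,Y_1$ has an index $j$ in its support with $u_j\ll\Omega_j$. Comparing these two coordinates, we find that $\theta_1$ is infinitely close both to $-\delta$ and to $0$, a contradiction.

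Assume (H1). By \eqref{dec}, \eqref{few} and \eqref{fin}, the infinite coordinates of $g$ lie in the support of $X_3+\ee_\omega$, and those of $g'$ lie in the support of $Y_3+\ee_{\omega'}$, for some free indices $\omega,\omega'$. Each of these supports has two elements. Neither $\delta(x_2-x_1)$ nor its opposite is in $S$: otherwise we could replace infinitely many copies of $\delta X_2$ in $R'$, or of $\delta X_1$ in $R$, and contradict Lemma \ref{robust}(b). So $u$ and $u'$ have entries of both signs, and their supports are exactly the two sets above.

These two supports meet precisely in $\omega'$. This is clear if there is only one free index, or if $|\Phi_3|=3$. If $|\Phi_1|=3$, then $\omega=\omega'$, because $c_1(g+g')$ is finite.

Let $n$ be infinite and small. If $|u'_{\omega'}|\le|u_{\omega'}|$, then one of $g\pm n(u'-u)$ is a factorization of $G_k$ with $\eta_3$ infinite. Otherwise, one of $g'\pm n(u-u')$ is a factorization of $G'_k$ which is infinite on the whole support of $u$, and so has $\xi_3$ infinite. Both conclusions contradict \eqref{few}.
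\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemma \ref{resonant} we may assume that $R,R'$ are not resonant. For $\sigma=0$, alternative (b) of Lemma \ref{top} holds, and so does its mirror. By Lemma \ref{contact}, neither of them can hold for $\sigma=\rho$. Hence (a) and its mirror hold for $\sigma=\rho$.

In particular $\rho\not\sim0$, so $\kappa_0>0$. Since $F+n_s-\kappa_0n_{\omega_0}\in S$, we have $\omega_0\ne s$. With $\omega=\omega_0$ and $\kappa=\kappa_0$, property (i) follows from (a) and its mirror. Property (ii) follows from \eqref{face} by an exchange.
\end{proof}

It remains to apply Proposition \ref{key} twice to the same pure row.

\begin{proof}[Proof of Proposition \ref{core}]
We return to the numbering of Lemma \ref{three}. The rows $B_\omega$, for $\omega$ free, carry a common $v_i$: either there is one free index, or there are two in the same support. Rotating the numbering, we may assume that they carry $v_3$. If there are two free indices, they then lie in $\Phi_2$. Take $j\in\Phi_3$ and $R=A_j$. This is a $1$-row, and it is pure by Lemma \ref{count}.

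Apply Proposition \ref{key} to $R$ and a $2$-row of $B$, obtaining $\omega$ and $\kappa$. Choose $s\in\Phi_2$, taking the free index other than $\omega$ if there is one. Apply the proposition to $R$ and the $3$-row $B_s$, with the subscripts $2$ and $3$ interchanged. It gives a free index different from $s$, which must be $\omega$ again, and an integer $\kappa'$.

Suppose $\kappa\le\kappa'$. Take $P$ and $u'$ from property (ii) of the second application, and take $u$ from property (i) of the first, for the same $P$. The vector
$$u+u'+(\kappa'-\kappa)\ee_\omega$$
has degree $\sim F$, and its $\xi_1,\eta_1,c_2,c_3$ are all infinite. This contradicts Lemma \ref{robust}(a). If $\kappa'\le\kappa$, we exchange the roles of the two applications.
\end{proof}

\begin{proof}[Proof of Theorem \ref{height}]
An ultraproduct of progressions of bounded height, with radii tending to infinity, would satisfy (H1).
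\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the theorem fails for some $\ell$, an ultraproduct gives a semigroup $S$ of infinite type satisfying (a) or (b). By Proposition \ref{exist} it has a progression of infinite radius. In case (b) condition (H2) holds, against Proposition \ref{core}.

In case (a) we construct a progression of finite height. Let $L$ be the ordinary lattice of all relations with finite entries, which has rank at least $3$. Let $\mathcal K$ be the cone generated by the images $\bar\ee_i$ of the unit vectors in $\mathbb Q^7/\mathbb QL$. Then $\dim\mathcal K\le4$. As no nonzero relation is nonnegative, $\mathcal K$ is pointed and the $\bar\ee_i$ are nonzero.

Define the \emph{face} of a factorization $u$ as the smallest face of $\mathcal K$ containing every $\bar\ee_i$ with $u_i$ infinite. If $\bar\ee_j$ lies in this face and $u_j$ is finite, there is $\lambda\in L$ with $\lambda_j>0$ and $\lambda^-\ll u$. By adding small infinite multiples of such relations, we can \emph{fill} $u$, that is, make it infinite at all the indices of its face. It follows that the face of a row of index $j$ does not contain $\bar\ee_j$, and that
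\begin{equation}\label{proper}
\text{the face of $A_i+B_j$ does not contain both $\bar\ee_i$ and $\bar\ee_j$.}
\end{equation}

Choose one index on each extremal ray of $\mathcal K$, and call these indices extremal. There are a finite $h\ge1$ and a linear map $\pi$ such that each $\pi(\ee_j)\in\mathbb N^7$ is finite, is supported on extremal indices, and has degree $hn_j$. Replace $d$ by $hd$, each step $v$ by $\pi(v)$, and its row $R$ by $R+n(\pi(|v|)-h|v|)$, for a small infinite $n$. We get a progression of infinite radius whose steps are supported on extremal indices. Saturate its rows.

The face of each row has dimension $2$ or $3$. Call \emph{edges} the faces of rows which have dimension $2$. If two edges share a ray, the corresponding steps are pairs with a common index. By saturation, the row with the larger step entry there carries both steps, so the two edges coincide. Hence there are at most three edges.

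The face of every row contains an edge. Indeed, suppose that the face of $A_i$ has dimension $3$. By \eqref{proper} it contains the face of every $B_j$, and the inclusion is strict when $\bar\ee_j$ lies in the face of $A_i$. The same argument applies to $B_i$. Now fill all the rows. By Lemma \ref{count} there are exactly three edges $E_1,E_2,E_3$. Let $\Phi_i$ consist of the two extremal indices of $E_i$. As at the end of the proof of Lemma \ref{three}, we can number the edges so that the face of a row with index in $\Phi_{i-1}$ contains $E_i$.

By \eqref{proper}, any two edges lie in a proper face that does not contain the third. So any two of the planes spanned by the $E_i$ span a space of dimension $3$ that does not contain the third plane. The three planes therefore contain a common line. Thus there are finite integer vectors $v_1,v_2,v_3$, supported on $\Phi_1,\Phi_2,\Phi_3$, with the same nonzero image in $\mathbb Q^7/\mathbb QL$. They have the same degree $d_0$, and $d_0\ne0$ by the definition of $L$.

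Every row carries one of these vectors. By the proof of Proposition \ref{exist}, we have $f+kd_0\in PF'(S)$ for all $k$ in an infinite interval, with at most two exceptions. A subinterval avoiding them gives a progression of infinite radius and finite height, against Proposition \ref{core}.
\end{proof}

\section{Considerations on the general case}

We first recall a classical rounding argument. If $\lambda_1,\ldots,\lambda_{e-1}$ are independent relations of any numerical semigroup, then $F(S)$ is less than the sum of their weights. Indeed, an integer $z$ which is at least this sum is the degree of a real vector $u\ge\sum|\lambda_j|$. Some integer vector of degree $z$ differs from $u$ by $\sum\theta_j\lambda_j$ with $0\le\theta_j<1$, and this vector is nonnegative.

In particular, every semigroup with four generators satisfies condition (b) of Theorem \ref{main} with $\ell=3$. By Backelin's examples (cf. \cite{FGH}), the theorem is therefore false without almost symmetry. The same estimate gives the following consequence.

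\begin{corollary}\label{family}
Let $\lambda_1,\ldots,\lambda_6\in\mathbb Z^7$ be linearly independent, and let $0\le r\le6$. Let $(S_k)$ be a sequence of almost symmetric semigroups with seven generators, in which the ratios between generators are bounded. Assume that the lattice of relations of $S_k$ has a basis of the form
$$\lambda_1,\ \ldots,\ \lambda_r,\ \ k\lambda_{r+1}+o(k),\ \ldots,\ k\lambda_6+o(k).$$
Then $t(S_k)$ is bounded.
\end{corollary}

\begin{proof}
If $r\ge3$, apply Theorem \ref{main}(a). Let $r\le2$, and let $m_k$ be the smallest generator of $S_k$. By the estimate above, $F(S_k)=O(km_k)$. For large $k$, a relation outside the span of $\lambda_1,\ldots,\lambda_r$ has length at least $ck$, for a constant $c>0$, and hence weight at least $ckm_k$. So Theorem \ref{main}(b) applies with a fixed $\ell$.
\end{proof}

The configuration of Lemma \ref{three} does occur with finite radius, so it cannot be excluded by counting zeroes alone.

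\begin{example}
The semigroup $S=\langle455,497,574,589,631,708\rangle$, taken from \cite{M2}, is almost symmetric with $F(S)=7846$ and $t(S)=14$. It has a progression of radius $3$ and height $1$, with $f=3923$ and
$$d=134=589-455=631-497=708-574.$$
Its steps are $\ee_4-\ee_1$, $\ee_5-\ee_2$ and $\ee_6-\ee_3$, and they appear in the rows in cyclic order.
\end{example}

Suppose now that $(S_k)$ is a sequence of almost symmetric semigroups with at most seven generators and $t(S_k)\to\infty$. By Theorem \ref{main}, $S_k$ has three independent relations of weight $o(F(S_k))$, while the longest of any three independent relations has length tending to infinity. By Proposition \ref{exist} and Theorem \ref{height}, $S_k$ has progressions whose radius tends to infinity, and their height must tend to infinity as well.

We have not been able to exclude such a sequence. Without (H1) and (H2), two steps may share an index at which their entries have very different sizes, and our proof of Lemma \ref{three} does not apply. Moreover, the vector $r$ in \eqref{res} need not vanish. Purity is an exact condition, and it does not rule out such an approximate identity with $b=0$. We are thus left with the following question.

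\begin{question}
Let $S$ be an almost symmetric numerical semigroup with at most seven generators.

Is the radius of its progressions bounded independently of their height?
\end{question}

By Proposition \ref{exist}, this is equivalent to Moscariello's question for these embedding dimensions.

\begin{thebibliography}{MSa}

\bibitem[BF]{BF} V. Barucci, R. Fr\"oberg, \emph{One-dimensional almost Gorenstein rings}, J. Algebra \textbf{188} (1997), 418--442.

\bibitem[C]{C} K. Chomicz, \emph{The type and cardinality of minimal presentations of numerical semigroups with embedding dimension four}, arXiv:2609.04000.

\bibitem[FGH]{FGH} R. Fr\"oberg, C. Gottlieb, R. H\"aggkvist, \emph{On numerical semigroups}, Semigroup Forum \textbf{35} (1987), 63--83.

\bibitem[G]{G} R. Goldblatt, \emph{Lectures on the Hyperreals}, Graduate Texts in Mathematics \textbf{188}, Springer, 1998.

\bibitem[HW]{HW} J. Herzog, K.-i. Watanabe, \emph{Almost symmetric numerical semigroups}, Semigroup Forum \textbf{98} (2019), 589--630.

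\bibitem[M1]{M1} A. Moscariello, \emph{On the type of an almost Gorenstein monomial curve}, J. Algebra \textbf{456} (2016), 266--277.

\bibitem[M2]{M2} A. Moscariello, \emph{On the boundedness of the type of an almost Gorenstein monomial curve in $\mathbb A^5$}, arXiv:2208.14100.

\bibitem[MSa]{MSa} A. Moscariello, A. Sammartano, \emph{Open problems on relations of numerical semigroups}, arXiv:2406.00790.

\bibitem[MSt]{MSt} A. Moscariello, F. Strazzanti, \emph{Nearly Gorenstein vs almost Gorenstein affine monomial curves}, arXiv:2003.05391.

\end{thebibliography}

\end{document}
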